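# Tight Communication Bounds for $\ell_p$ Regression in the Arbitrary Partition Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the communication complexity of $(1+\varepsilon)$-approximate $\ell_p$ regression in $d$ variables when the input is a sum of matrices held by $s$ servers, for every fixed $p\in(0,2]$. Previously only $p=2$ was settled. For $1<p<2$ we give a protocol using $\tilde O(sd^2+sd/\varepsilon)$ bits, and for $p=1$ a protocol using $\tilde O(sd^2+sd/\varepsilon^2)$ bits. Both match known lower bounds. For $0<p<1$ we prove that $\Omega(sd^2/\varepsilon^2)$ bits are necessary, with any number of rounds, which matches the folklore upper bound. This answers the first open problem of Li, Lin and Woodruff (COLT 2023).

## 1. Introduction

There are $s\ge2$ servers and a coordinator. Server $j$ holds $B^j=[A^j\ b^j]\in\mathbb Z^{n\times(d+1)}$, with entries of absolute value at most $M$. Put $B=[A\ b]=\sum_jB^j$. The coordinator must output $\hat x$ with
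$$\|A\hat x-b\|_p\le(1+\varepsilon)\min_x\|Ax-b\|_p .$$
In each step the coordinator picks a server and either sends it a bit or requests a bit. A server's replies depend only on its input, the public coins, and the history of its own link. The cost of a protocol is its worst-case total number of bits.

Throughout, $p$ is fixed, constants may depend on $p$, and $0<\varepsilon\le 1/2$. We set $P=ndsM/\varepsilon$. The word "poly" means $P^{O(1)}$, and tildes hide powers of $\log P$.

### 1.1 Previous results

To our knowledge, the best previous bounds are those proved or recorded by Li, Lin and Woodruff [LLW23].

| Range | Previous upper bound | Previous lower bound | This paper |
|---|---|---|---|
| $0<p<1$ | $\tilde O(sd^2/\varepsilon^2)$ | $\Omega(sd^2+sd/\varepsilon^2)$ | $\Omega(sd^2/\varepsilon^2)$ |
| $p=1$ | $\tilde O(sd^2/\varepsilon^2)$ | $\Omega(sd^2+sd/\varepsilon^2)$ | $\tilde O(sd^2+sd/\varepsilon^2)$ |
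| $1<p<2$ | $\tilde O(sd^2/\varepsilon+sd/\varepsilon^{O(1)})$ | $\Omega(sd^2+sd/\varepsilon)$ | $\tilde O(sd^2+sd/\varepsilon)$ |
| $p=2$ | $\tilde O(sd^2+sd/\varepsilon)$ | $\Omega(sd^2+sd/\varepsilon)$ | already tight |

The bound $\tilde O(sd^2/\varepsilon^2)$ comes from the folklore $p$-stable median sketch and holds for all $p<2$.

Smaller bounds are known when each row is held by a single server [VWW20, GLP+24], and for estimating the norm of a sum of nonnegative vectors [WXZ26]. Those results do not cover the present problem.

### 1.2 New results

**Theorem 1.** Let $1\le p\le2$. Put $T_\varepsilon=\varepsilon^{-2}$ if $p=1$ and $T_\varepsilon=\varepsilon^{-1}$ if $p>1$. There is a protocol that succeeds with probability at least $0.9$ and uses
$$\tilde O(sd^2+sd\,T_\varepsilon)$$
bits. There is no dependence on the condition number of $A$. Given unit-cost access to the public coins, server $j$ runs in time $\tilde O(\operatorname{nnz}(B^j)+d^3+d^2T_\varepsilon)$.

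Changing constants in the proof replaces $0.9$ by any constant below $1$. The time bound reduces the factor $d/\varepsilon^{O(1)}$ that multiplies $\operatorname{nnz}$ in [LLW23] to a polylogarithm. That factor is the subject of their second open problem. Our protocol uses $\tilde O(T_\varepsilon)$ rounds, which is more than theirs.

**Theorem 2.** Let $0<p<1$. There are constants $c_0,C_0>0$ such that the following holds. Suppose that
$$d\ge C_0,\qquad e^{-c_0d}\le\varepsilon\le c_0,\qquad n\ge C_0d/\varepsilon^2,\qquad M\ge(d/\varepsilon)^{C_0}\log_2 s .$$
Then every protocol with success probability at least $2/3$ uses at least $c_0\,sd^2/\varepsilon^2$ bits.

**Corollary 3.** Let $n\ge C_0d/\varepsilon^2$ and $M\ge(d/\varepsilon)^{C_0}\log_2 s$ for a large constant $C_0$. For large constant success probability, the communication complexity is
$$
\begin{cases}
\tilde\Theta(sd^2/\varepsilon^2), & 0<p<1,\\
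\tilde\Theta(sd^2+sd/\varepsilon^2), & p=1,\\
\tilde\Theta(sd^2+sd/\varepsilon), & 1<p\le2.
\end{cases}
$$

*Proof.* Combine the two theorems with the previous bounds in the table. For $p<1$, the cases outside Theorem 2 have $\varepsilon=\Omega(1)$ or $d=O(\log(1/\varepsilon))$. In those cases the previous lower bound is already $\tilde\Omega(sd^2/\varepsilon^2)$. ∎

### 1.3 Ideas and their sources

**Upper bound.** Reading one row costs $\tilde O(sd)$ bits. Computing the gradient of a whole batch of $\tilde O(d)$ rows also costs $\tilde O(sd)$ bits, because it takes two matrix-vector products. If the batch is sampled by Lewis weights, this gradient has bounded second moment in the dual of the regression norm. The coordinator reads one batch in full and builds a mirror map from it. Stochastic mirror descent then needs $\tilde O(T_\varepsilon)$ steps.

Importance-sampled stochastic gradients for regression appear in [YCRM16, DLS18], and the restart schedule is as in [HK14]. Our sampler follows the heavy-hitter approach of [CCF02, AKO11, KLM+14, MO24]. Our iteration for Lewis weights uses the contraction found in [CP15]. We avoid condition numbers by modular arithmetic, which is related to the discarding of high-order bits in [GLP+24].

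**Lower bound.** For $p<1$, a few rows push the solution toward $\{\pm1\}^d$. We hide a weak periodic correlation between two Gaussian matrices along an unknown vertex $x$ of this cube. For all but an exponentially small fraction of vertices, an $m$-bit protocol reveals roughly $m/d$ bits about the relevant statistics. A strong data-processing inequality discounts this information by $\varepsilon^2$, while finding a good solution requires divergence $\Omega(d)$.

The distribution is inspired by continuous LWE [BRST21]. Truncating a computation in a way that depends on the secret is an idea from time-space lower bounds [Raz17, GKLR21]. The factor $s$ comes from symmetrization [PVZ16].

## 2. Cited tools

We use the Johnson–Lindenstrauss lemma, scalar and matrix Chernoff bounds [Tro12], and the following five results.

**Fact A** ([NN13, Coh16]). There is a random matrix $S\in\{0,\pm1\}^{\tilde O(d)\times n}$, with $\gamma=\tilde O(1)$ nonzeros per column, with the following property. For any fixed $B\in\mathbb R^{n\times(d+1)}$, with probability at least $0.99$,
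$$\tfrac12\|Bw\|_2\le\gamma^{-1/2}\|SBw\|_2\le2\|Bw\|_2\quad\text{for all }w.$$

For a matrix $C\in\mathbb R^{n\times D}$ of rank $D$ with rows $c_i$, and a matrix $G\succ0$, define
$$w_i(G)=(c_i^\top G^{-1}c_i)^{p/2},\qquad \Phi(G)=\sum_iw_i(G)^{1-2/p}c_ic_i^\top .$$
Zero rows are omitted from all such sums.

**Fact B** ([Lew78, CP15]; for high probability when $p<2$, [WY23, Appendix A]). Let $1\le p\le2$. There is $G_*\succ0$ with $\Phi(G_*)=G_*$. The Lewis weights $w_i^*=w_i(G_*)$ satisfy $w_i^*\le1$ and $\sum_i w_i^*=D$.

Moreover, for $0<\delta<1/2$ there is $\beta_0=\operatorname{polylog}(n/\delta)\ge1$ such that the following holds. Put each $i$ in $S$ independently with probability $\pi_i\ge\min(1,\beta_0w_i^*)$. Then, with probability at least $1-\delta$,
$$\tfrac12\|Cz\|_p^p\le\sum_{i\in S}|\langle c_i,z\rangle|^p/\pi_i\le\tfrac32\|Cz\|_p^p\quad\text{for all }z.$$

**Fact C** ([BCL94]; [Sha12, Theorem 2.11]). For $1<r\le2$, the function $\frac12\|\cdot\|_r^2$ is $(r-1)$-strongly convex with respect to $\|\cdot\|_r$.

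Let $\psi\ge0$ be $\alpha$-strongly convex on a compact convex set $\mathcal K$, with respect to a norm whose dual is $\|\cdot\|_*$. For $\eta>0$ and any vectors $g_1,\dots,g_T$, let $z_t$ minimize $\psi(z)+\eta\sum_{\tau<t}\langle g_\tau,z\rangle$ over $\mathcal K$. Then for every $z\in\mathcal K$,
$$\sum_t\langle g_t,z_t-z\rangle\le\frac{\psi(z)}\eta+\frac\eta\alpha\sum_t\|g_t\|_*^2 .$$

**Fact D** (Hadar, Liu, Polyanskiy and Shayevitz [HLPS19], building on [LCV17]). Alice and Bob hold $X,Y\in\{\pm1\}^N$. The pairs $(X_i,Y_i)$ are i.i.d., with uniform marginals and correlation $\rho\in[-1,1]$. Let $\mathsf P^\rho_\Pi$ be the law of the transcript $\Pi$ of a fixed private-coin interactive protocol. Then
$$\mathrm{KL}(\mathsf P^\rho_\Pi\,\|\,\mathsf P^0_\Pi)\le\rho^2I(X,Y;\Pi),$$
where the mutual information is taken at correlation $\rho$. We use natural logarithms.

**Fact E** (Dudley; [Ver18, Theorem 8.1.6]). Let $(Z_t)$ be a process on a metric space $(\mathcal T,\mathsf d)$ with $\|Z_t-Z_{t'}\|_{\psi_2}\le a\,\mathsf d(t,t')$, where $\|\cdot\|_{\psi_2}$ is the subgaussian norm. Let $\mathcal N(r)$ be the covering number at radius $r$. With probability at least $1-2e^{-u^2}$,
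$$\sup_{t,t'}|Z_t-Z_{t'}|\le O(a)\Big(\int_0^\infty\sqrt{\ln\mathcal N(r)}\,dr+u\operatorname{diam}\mathcal T\Big).$$

## 3. Proof of Theorem 1

In this section, "whp" means with failure probability at most $P^{-c}$, for a constant $c$ as large as we like. There are poly many such events. The protocol halts if it exceeds its communication budget.

As usual in communication complexity, the coordinator's local computations are exact. Every transmitted number is an integer of $O(\log P)$ bits.

### 3.1 Reduction to a well-conditioned integer matrix

The servers send $SB^j$, with $S$ from Fact A. This costs $\tilde O(sd^2)$ bits. Assume that the conclusion of Fact A holds. Then the coordinator knows $\ker B=\ker SB$.

If $b$ lies in the column span of $A$, the coordinator outputs an exact solution. Otherwise it announces a maximal independent set of columns of $A$ and sets the other variables to zero. We may therefore assume that $B$ has $D\le d+1$ independent columns, the last of which is $b$.

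The coordinator computes $R_0$ such that $\gamma^{-1/2}SBR_0$ has orthonormal columns. The singular values of $BR_0$ lie in $[1/2,2]$.

Let $L=nD^2sM$, and let $R$ be $4LR_0$ rounded entrywise to integers. Then $\|B(R-4LR_0)\|_{\rm op}\le L$. Hence
$$C=BR$$
is an integer matrix with singular values in $[L,9L]$. In particular, $R$ is invertible. Define $\|z\|=\|Cz\|_p$, with dual norm $\|\cdot\|_*$. With $\kappa=9L\sqrt n$ we have
$$\|z\|_2\le\|z\|\le\kappa\|z\|_2. \tag{1}$$

For any $\theta>0$, consider the hyperplane $H=\{z:(Rz)_D=\theta\}$. It corresponds bijectively to the regression vectors through $Rz=\theta(-x,1)$, and $\|z\|=\theta\|Ax-b\|_p$. It therefore suffices to minimize $\|z\|$ on $H$ within a factor $1+\varepsilon$. We choose $\theta$ later.

The entries of $R$ may be exponentially large. The coordinator announces only $R\bmod Q$, for a sufficiently large integer $Q=\mathrm{poly}$. The matrices $C^j=B^j(R\bmod Q)$ sum to $C$ modulo $Q$. The servers keep them in factored form.

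A **query** is a number $y^\top Cz$, where $y$ and $z$ are integer vectors known to everyone. All our queries have entries bounded by a fixed polynomial in $P$ that does not depend on $Q$. We can thus choose $Q$ so that $|y^\top Cz|<Q/2$ always holds.

To answer a query, each server sends $y^\top C^jz\bmod Q$. The coordinator then learns the query exactly, at a cost of $O(s\log P)$ bits. Reading a row $c_i$ takes $D$ queries.

### 3.2 Sampling row indices

**Lemma 4.** Suppose the coordinator knows $G$ with $I/\mathrm{poly}\preceq G\preceq\mathrm{poly}\cdot I$ and $\sum_iw_i(G)\le D$. Let $1\le\beta\le\mathrm{poly}$. There is a protocol of cost $\tilde O(s\beta D)$ with the following properties.

1. It implicitly defines random numbers $\nu_i$ such that whp $w_i(G)\le\nu_i\le3w_i(G)$ for all $i$.
2. For public i.i.d. uniform $u_i\in[0,1]$, independent of $\nu$, the coordinator whp learns the set $\{i:u_i\le\beta\nu_i\}$ and the values $\nu_i$ on this set.

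Server $j$ runs in time $\tilde O(\operatorname{nnz}(B^j)+D^2+\beta D)$.

*Proof.* Let $J$ be a random $D\times\ell$ sign matrix with $\ell=O(\log P)$. By the Johnson–Lindenstrauss lemma, whp
$$\|c_i^\top G^{-1/2}J\|_2=(1\pm0.1)\sqrt\ell\,w_i(G)^{1/p}\quad\text{for all }i.$$
Set $\lambda=10\sqrt{D\|G\|_{\rm op}}$. The coordinator announces the integer matrix $Z$ obtained by rounding $\lambda G^{-1/2}J$. Put $Y_i=c_i^\top Z$. Rounding changes $Y_i$ by at most
$$\|c_i\|_2\sqrt{D\ell}\le0.1\lambda\sqrt\ell\,w_i(G)^{1/p}.$$
So part 1 holds with $\nu_i=(\|Y_i\|_2/\tau)^p$ and $\tau=0.8\lambda\sqrt\ell$.

For part 2, let $I_h=\{i:2^{-h}<u_i\le2^{1-h}\}$. Whp the levels $h=1,\dots,O(\log P)$ cover $[n]$.

Fix a level $h$ and put $\tau_h=\tau(2^h\beta)^{-1/p}$. Call $i\in I_h$ *heavy* if $\|Y_i\|_2\ge\tau_h$. Every $i\in I_h$ with $u_i\le\beta\nu_i$ is heavy. Since $p\le2$,
$$\sum_{i\in I_h}\min(1,\|Y_i\|_2^2/\tau_h^2)\le\sum_{i\in I_h}\min(1,2^h\beta\nu_i).$$
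The right side is a sum of independent $[0,1]$ variables with mean at most $3\beta D$. Whp it is at most an integer $k=O(\beta D+\log P)$.

Write indices with $t=\lceil\log_2(n+1)\rceil$ bits. Hash $I_h$ into $20kt$ buckets, and give each index a random sign. For each bucket, bit position and bit value, query the signed sum of the $Y_i$ in that bucket having that value in that position. Each bucket then proposes one index: in each position it takes the bit value whose sum has the larger norm.

Fix a heavy index $i$. Another heavy index lands in its bucket with probability at most $1/20$. The contributions of the non-heavy indices to the $2t$ sums of this bucket have total expected squared norm at most $\tau_h^2/20$. Except with probability $1/5$, each contribution therefore has norm less than $\tau_h/2$. So the bucket proposes $i$ with probability at least $3/4$.

After $O(\log P)$ repetitions, whp every heavy index has been proposed. The coordinator announces the $\tilde O(k)$ proposals and queries their $Y_i$. This proves part 2 and the cost bound.

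A server only needs to compute $B^j((R\bmod Q)Z)$ and hash its nonzero rows, which gives the time bound. ∎

The coordinator knows the $u_i$. By discarding indices, it can therefore sample independently with probabilities $\varphi(\nu_i)$, for any function with $0\le\varphi(\nu)\le\min(1,\beta\nu)$.

### 3.3 Approximating the Lewis weights

Let $a_z=z^\top G_*z$. Cauchy–Schwarz gives $|\langle c_i,z\rangle|^p\le w_i^*a_z^{p/2}$. Summing over $i$ gives $\|z\|^p\le Da_z^{p/2}$. Also,
$$a_z=\sum_i(w_i^*)^{1-2/p}|\langle c_i,z\rangle|^{2-p}|\langle c_i,z\rangle|^p\le a_z^{1-p/2}\|z\|^p,$$
so $a_z\le\|z\|^2$. Together with (1) and the integrality of $C$, these inequalities give
$$|\langle c_i,z\rangle|^p\le w_i^*\|z\|^p,\qquad D^{-2}I\preceq G_*\preceq\kappa^2I,\qquad w_i^*\ge\kappa^{-p}\ \text{ if }c_i\ne0. \tag{2}$$

**Lemma 5.** With $\tilde O(sD^2)$ bits, the coordinator whp finds $G$ with $G_*\preceq G\preceq20G_*$.

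*Proof.* We maintain $G_*\preceq G\preceq aG_*$. By (2), we may start with $G=\kappa^2I$ and $a=\kappa^2D^2$. The invariant gives $w_i(G)\le w_i^*$, so Lemma 4 applies.

Sample a set $S$ with probabilities $\pi_i=\min(1,\beta\nu_i)$, where $\beta=O(\log P)$. Read its $\tilde O(D)$ rows and form
$$\hat\Phi=\sum_{i\in S}w_i(G)^{1-2/p}c_ic_i^\top/\pi_i,\qquad G'=2(\hat\Phi+G/12).$$
We have $\mathbb E\hat\Phi=\Phi(G)$. Each summand with $\pi_i<1$ is at most $(w_i(G)/\pi_i)G\preceq G/\beta$.

Apply the matrix Chernoff bound to $\hat\Phi+G/12$, normalized by its mean, splitting the deterministic terms into small pieces. Whp this matrix lies between $1/2$ and $3/2$ times its mean. Hence
$$\Phi(G)\preceq G'\preceq3\Phi(G)+G/4.$$

The map $\Phi$ is monotone and homogeneous of degree $1-p/2\in[0,1/2]$. Thus $G_*\preceq\Phi(G)\preceq\sqrt a\,G_*$. It follows that $G'$ satisfies the invariant with
$$a'=3\sqrt a+a/4\le a/2+9.$$
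After $O(\log P)$ iterations we have $a\le20$. ∎

### 3.4 Batches and the mirror map

Let $T=\tilde O(T_\varepsilon)$ be the total number of descent steps, specified in §3.6. Take $\beta_0$ from Fact B with $\delta=1/(100n^2)$.

Apply Lemma 4 once, with the matrix $G$ from Lemma 5 and with $\beta=20(T+1)\beta_0$. Condition on the resulting $\nu$, which whp satisfies $w_i^*/20\le\nu_i\le3w_i^*$. Put
$$\pi_i=\min(1,20\beta_0\nu_i)\ge\min(1,\beta_0w_i^*).$$

The coordinator samples each $i$ with probability $1-(1-\pi_i)^{T+1}\le\beta\nu_i$. For each sampled $i$, it draws $T+1$ independent Bernoulli$(\pi_i)$ variables conditioned on not all being zero. These determine the membership of $i$ in batches $S_0,\dots,S_T$.

The batches are independent samples with probabilities $\pi_i$, and whp each has size $\tilde O(D)$. Producing them costs $\tilde O(sDT)$ bits. We analyze these ideal batches, which the protocol recovers whp.

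Define
$$f(z)=\|z\|^p,\qquad f_t(z)=\sum_{i\in S_t}|\langle c_i,z\rangle|^p/\pi_i,\qquad \Gamma_t=\sup_{z\ne0}f_t(z)/f(z).$$
By (2) and $\pi_i\ge w_i^*$, we always have $\Gamma_t\le n$. By Fact B, $\Gamma_t\le3/2$ except with probability $\delta$. Therefore
$$\mathbb E\,\Gamma_t^2\le3. \tag{3}$$

The coordinator reads the rows of $S_0$ only. Condition on the conclusion of Fact B for $S_0$. Let $\tilde C$ have rows $c_i/\pi_i^{1/p}$ for $i\in S_0$, and define
$$r=\begin{cases}p,&p>1,\\1+1/\ln(3n),&p=1,\end{cases}\qquad\alpha=r-1,\qquad |z|=6\|\tilde Cz\|_r .$$
When $p=1$, the $\ell_1$ and $\ell_r$ norms on $\mathbb R^n$ differ by a factor of at most $e$. In both cases, then,
$$\|z\|\le|z|\le9\|z\|.$$
By Fact C, $\frac12|\cdot|^2$ is $\alpha$-strongly convex with respect to $\|\cdot\|$. The coordinator knows the norm $|\cdot|$ explicitly.

Choose $\theta$ so that $\min_{z\in H}|z|=1$, and let $z_0$ attain this minimum. Let $z_*$ minimize $\|\cdot\|$ on $H$. Then $1/9\le\|z_*\|\le1$. Both $z_0$ and $z_*$ belong to
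$$\mathcal K=\{z\in H:|z|\le9\}.$$

### 3.5 A stochastic gradient for $\tilde O(sd)$ bits

**Lemma 6.** Let $\zeta=\varepsilon/8000$, and let $z\in\mathcal K$ be determined by $S_0,\dots,S_{t-1}$. With $\tilde O(s(D+|S_t|))$ bits, the coordinator obtains a vector $g$ such that, conditionally on the earlier batches,
$$\mathbb E\|g\|_*^2=O(1),\qquad\mathbb E\langle g,z-z_*\rangle\ge f(z)-f(z_*)-\zeta .$$

*Proof.* Let $q=\mathrm{poly}$ be a sufficiently large integer. Round $z$ to $z'\in q^{-1}\mathbb Z^D$. By (1), $\|z-z'\|\le\kappa\sqrt D/q$ and $\|z'\|_2\le\|z'\|\le10$.

The coordinator announces $S_t$ and $qz'$, and queries $\langle c_i,qz'\rangle$ for $i\in S_t$. It computes
$$y_i=p\,|\langle c_i,z'\rangle|^{p-1}\operatorname{sgn}\langle c_i,z'\rangle/\pi_i,$$
with $y_i=0$ when the inner product is zero. By (2), $|y_i|\le\mathrm{poly}$. It rounds $y_i$ to $y_i'\in q^{-1}\mathbb Z$ and announces $qy'$. With $D$ more queries it obtains $g=\sum_{i\in S_t}y_i'c_i$.

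Let $\hat g=\sum_{i\in S_t}y_ic_i$. Since $\|c_i\|_*\le1$, we have $\|g-\hat g\|_*\le n/q$. For every $u$, Hölder's inequality gives
$$\langle\hat g,u\rangle\le p\,f_t(z')^{1-1/p}f_t(u)^{1/p}\le p\,\Gamma_t\|z'\|^{p-1}\|u\|\le20\,\Gamma_t\|u\|.$$
The second-moment bound now follows from (3).

The vector $\mathbb E\hat g$ is a subgradient of $f$ at $z'$, of dual norm at most $20$. The function $f$ is $20$-Lipschitz on the ball of radius $10$, and $\|z-z_*\|\le10$. Hence
$$\mathbb E\langle g,z-z_*\rangle\ge f(z)-f(z_*)-O\big((\kappa\sqrt D+n)/q\big).$$
The error is at most $\zeta$ for large $q$. ∎

### 3.6 Mirror descent

An *epoch* starts at a point $y\in\mathcal K$. It runs the rule in Fact C for $T'$ steps, with $\psi(z)=\frac12|z-y|^2$. Each gradient comes from Lemma 6 with a fresh batch. The epoch returns the average $\bar z$ of its iterates.

Fact C, Lemma 6 and convexity give
$$\mathbb E[f(\bar z)-f(z_*)]\le\frac{81\,\mathbb E\|y-z_*\|^2}{2\eta T'}+O(\eta/\alpha)+\zeta. \tag{4}$$

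**Case $p=1$.** Run one epoch from $z_0$, noting that $\|z_0-z_*\|\le2$. Take $\eta$ to be a small multiple of $\alpha\varepsilon$, and take $T'=O(\alpha^{-1}\varepsilon^{-2})$. Then (4) is at most $\varepsilon/2000$. Here $T=O(\varepsilon^{-2}\ln(3n))$.

**Case $p>1$.** By strong convexity of $\frac12\|\cdot\|^2$ and optimality of $z_*$, every $y\in\mathcal K$ satisfies
$$(p-1)\|y-z_*\|^2\le\|y\|^2-\|z_*\|^2=O(f(y)-f(z_*)).$$
The last step uses $1/9\le\|z_*\|\le\|y\|\le9$.

Suppose $\mathbb E[f(y)-f(z_*)]\le\Delta$, where $\Delta\ge4\zeta$. Take $\eta$ to be a small multiple of $\Delta$ and $T'$ a large multiple of $1/\Delta$. Then (4) is at most $\Delta/2$.

Start from $z_0$ with $\Delta=1$, and start each later epoch at the previous output. Stop when $\Delta\le\varepsilon/2000$. The epoch lengths sum to $T=O(1/\varepsilon)$.

**Conclusion.** In both cases $f(z_*)\ge1/81$. By Markov's inequality, the final point satisfies $f(\bar z)\le(1+\varepsilon)f(z_*)$ except with probability $0.05$. Adding the earlier failure probabilities leaves success probability at least $0.9$.

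The total cost is $\tilde O(sD^2+sDT)$. Server $j$ spends $\tilde O(\operatorname{nnz}(B^j)+D^2+DT)$ time on sketching and sampling. It spends $\tilde O(D^2)$ time on each of the $\tilde O(D)$ rows read and on each of the $T$ gradients. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

The local notation of this section is independent of that of Section 3.

### 4.1 Detecting a correlation in a hidden direction

Fix $\omega\ge4$, and put
$$\sigma(t)=\operatorname{sgn}\sin(\omega t),\qquad\eta=2e^{-\omega^2/8}.$$
If $g$ is Gaussian with any mean and with variance at least $1/4$, then
$$|\mathbb E\,\sigma(g)|\le\frac4\pi\sum_{j\text{ odd}}\frac{e^{-j^2\omega^2/8}}j\le\eta. \tag{5}$$
This follows from the boundedly convergent Fourier series $\sigma(t)=\frac4\pi\sum_{j\text{ odd}}\sin(j\omega t)/j$.

For $U\in\mathbb R^{N\times d}$ with rows $u_i$, and $x\in\{\pm1\}^d$, define
$$X_x(U)=\big(\sigma(\langle u_i,x\rangle/\sqrt d)\big)_{i\le N}.$$
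Alice holds $U$ and Bob holds $V$. We consider the following distributions, where $0<\rho<1$.

- Under $\mathsf P_0$, the matrices $U$ and $V$ are independent and standard Gaussian.
- The distribution $\mathsf P_x$ has density $\prod_i\big(1-\rho X_x(U)_iX_x(V)_i\big)$ with respect to $\mathsf P_0$.

Under $\mathsf P_0$, the vectors $X_x(U)$ and $X_x(V)$ are independent and uniform on $\{\pm1\}^N$. Under $\mathsf P_x$, their coordinate pairs are i.i.d. with correlation $-\rho$. Each matrix on its own is still standard Gaussian.

**Proposition 7.** Let $d$ exceed a sufficiently large absolute constant. Suppose $\rho\le1/50$ and $\rho^2\eta N\le d/1000$. Consider a public-coin protocol of length $m\le e^{d/25}$ whose last bit announces acceptance or rejection. Suppose it accepts with probability at most $2e^{-d}$ under $\mathsf P_0$, and with probability at least $1/2$ under every $\mathsf P_x$. Then
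$$m\ge\frac{d^2}{500\rho^2}.$$

We first show that a Gaussian matrix is very unlikely to be exceptional in many directions. Put $k=\lceil d/4\rceil$ and $\delta=e^{-d/10}$. Random directions $x$ are always uniform on $\{\pm1\}^d$.

**Lemma 8.** For each $x$, let $\mathcal D_x\subseteq\{\pm1\}^N$ have at most $e^{-K}2^N$ elements. Call $U$ *bad* if $\Pr_x[X_x(U)\in\mathcal D_x]>2\delta$. A standard Gaussian matrix is bad with probability at most $(\delta^{-1}e^{\eta N-K})^k$.

*Proof.* Let $E$ be a subspace of dimension at most $d/4$, and let $g$ be standard Gaussian in $E$. Then
$$\mathbb E_xe^{\|\mathrm{proj}_Ex\|_2^2/4}=\mathbb E_g\mathbb E_xe^{\langle g,x\rangle/\sqrt2}\le\mathbb E_ge^{\|g\|_2^2/4}\le2^{d/8}.$$
By Markov's inequality,
$$\Pr_x[\operatorname{dist}(x,E)<\sqrt d/2]\le2^{d/8}e^{-3d/16}\le\delta. \tag{6}$$

Draw $x_1,\dots,x_k$ independently. Call the tuple *spread* if each $x_j$ is at distance at least $\sqrt d/2$ from the span of its predecessors. Let $\mathcal F$ be the event that the tuple is spread and $X_{x_j}(U)\in\mathcal D_{x_j}$ for all $j$.

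For a fixed bad $U$, choose the $x_j$ in order. By (6), each one meets both requirements with conditional probability at least $\delta$. Thus $\Pr[\mathcal F]\ge\delta^k\Pr[U\text{ bad}]$.

Now fix a spread tuple and let $U$ be random. Conditionally on $Ux_1,\dots,Ux_{j-1}$, the coordinates of $Ux_j/\sqrt d$ are independent Gaussians of variance at least $1/4$. By (5), the conditional probability that $X_{x_j}(U)\in\mathcal D_{x_j}$ is at most
$$e^{-K}2^N\Big(\frac{1+\eta}2\Big)^N\le e^{\eta N-K}.$$
Hence $\Pr[\mathcal F]\le e^{k(\eta N-K)}$. Comparing the two bounds proves the lemma. ∎

*Proof of Proposition 7.* Set
$$K=\eta N+d+m/k.$$
Fix the public coins. The protocol is now a binary tree of depth at most $m$. The inputs that reach a node $v$ form a rectangle $\mathcal A_v\times\mathcal B_v$. Define
$$a_v=\mathsf P_0(U\in\mathcal A_v),\qquad a_{v,x}(X)=\mathsf P_0(U\in\mathcal A_v\mid X_x(U)=X),$$
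and define $b_v$ and $b_{v,x}(Y)$ in the same way for Bob. By Markov's inequality, the set
$$\mathcal D_{v,x}=\{X:a_{v,x}(X)>e^Ka_v\}$$
has at most $e^{-K}2^N$ elements.

For each $x$ we define a *truncated protocol*, used only in the analysis. It follows the original protocol, except that Alice announces an abort whenever her next bit would lead to a node $v$ with $X_x(U)\in\mathcal D_{v,x}$. Bob does likewise.

Identify the transcript $\Pi$ with the last node reached. This is either a leaf or an internal node at which the speaker aborts. Let $\mathcal E$ be the event that the truncated protocol aborts or accepts.

**Step 1: $\mathcal E$ is exponentially unlikely under $\mathsf P_0$.** Let $x$ be uniform and independent of $(U,V)\sim\mathsf P_0$. Apply Lemma 8 to the family $(\mathcal D_{v,x})_x$ at each of the at most $2^{m+1}$ nodes. The probability that $U$ is bad for some node is at most
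$$2^{m+1}e^{-m-0.9dk}\le\delta.$$

Given $(U,V)$, the path of the original protocol does not depend on $x$. If $U$ is bad for no node, a union bound along this path shows that Alice aborts for at most a $2m\delta$ fraction of the vectors $x$. The same holds for Bob. Averaging over the public coins as well,
$$\Pr\nolimits_{\rm null}[\mathcal E]\le(4m+2)\delta+2e^{-d}\le e^{-d/20}. \tag{7}$$

**Step 2: the truncated protocol reveals little information.** Fix $x$ and the public coins. Write $X=X_x(U)$ and $Y=X_x(V)$.

The density of $\mathsf P_x$ depends only on $(X,Y)$. Therefore, under both $\mathsf P_0$ and $\mathsf P_x$, the conditional law of $(U,V)$ given $(X,Y)$ is
$$\mathsf P_0(U\mid X)\otimes\mathsf P_0(V\mid Y).$$
So the truncated protocol is the same private-coin protocol on inputs $(X,Y)$ under both distributions.

If $v$ is reached without an abort, then $a_{v,x}(X)\le e^Ka_v$ and $b_{v,x}(Y)\le e^Kb_v$. Indeed, both inequalities hold at the root, and each side of the rectangle changes only when its owner speaks. Consequently,
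$$\Pr[\Pi=v\mid X,Y]\le e^{2K}a_vb_v .$$
The rectangles at any one depth are disjoint, so $\sum_va_vb_v\le m+1$. Put $Q(v)=a_vb_v/(m+1)$. Since $Q$ has total mass at most $1$,
$$I(X,Y;\Pi)\le\mathbb E\ln\frac{\Pr[\Pi\mid X,Y]}{Q(\Pi)}\le2K+\ln(m+1).$$
This holds under $\mathsf P_x$ in particular. By Fact D, the divergence of the law of $\Pi$ under $\mathsf P_x$ from its law under $\mathsf P_0$ is at most
$$\rho^2(2K+\ln(m+1))\le2\rho^2\eta N+3\rho^2d+8\rho^2m/d\le0.004\,d+8\rho^2m/d. \tag{8}$$

**Step 3: comparison.** In the planted experiment, draw $x$ uniformly and then draw $(U,V)\sim\mathsf P_x$. The event $\mathcal E$ occurs whenever the original protocol accepts, so it has probability at least $1/2$.

The direction $x$ and the public coins have the same law in the planted and null experiments. Thus (8) also bounds the divergence between the two laws of $(x,\text{coins},\Pi)$. By (7) and data processing applied to $\mathcal E$, this divergence is at least $\frac12\cdot\frac d{20}-\ln2$.

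For large $d$ we obtain $8\rho^2m/d\ge0.016\,d$, which is the claim. ∎

### 4.2 Encoding the problem as regression

Fix $0<p<1$. For independent standard Gaussians $g,g'$, put
$$\mu=\mathbb E|g+g'|^p,\qquad h(\omega)=\mathbb E\big[\sigma(g)\sigma(g')|g+g'|^p\big].$$
The next lemma shows that $h(\omega)$ decays at most polynomially. In contrast, $\eta$ decays exponentially in $\omega^2$.

**Lemma 9.** $\Omega(\omega^{-2})\le h(\omega)\le\mu$.

*Proof.* The upper bound is immediate. For the lower bound, use
$$|t|^p=c_p\int_0^\infty(1-\cos\xi t)\,\xi^{-1-p}\,d\xi,\qquad c_p>0.$$
Since $\sigma$ is odd, Fubini's theorem and the addition formula for cosine give
$$h(\omega)=c_p\int_0^\infty\big(\mathbb E[\sigma(g)\sin\xi g]\big)^2\,\xi^{-1-p}\,d\xi.$$
The inner expectation is $1$-Lipschitz in $\xi$. At $\xi=\omega$ it equals $\mathbb E|\sin\omega g|\ge\mathbb E\sin^2\omega g\ge0.4$. Integrating over $[\omega-0.2,\omega]$ gives $h(\omega)\ge0.008\,c_p\,\omega^{-2}$. ∎

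Set
$$W=\frac{2\mu}{2-2^p},\qquad F_0=\mu+2^pW,\qquad\gamma=\varepsilon F_0,\qquad N=\lceil C_1d/\gamma^2\rceil,\qquad\rho=\frac{8\gamma}{h(\omega)}.$$
Here $C_1\ge1$ is a large constant that depends on $p$ but not on $\omega$. We take $\varepsilon$ small enough that $\gamma\le\min(1,\mu)$ and $\rho\le1/50$. Define
$$F(z)=\frac1N\sum_{i=1}^N\left|\frac{\langle u_i+v_i,z\rangle}{\sqrt d}\right|^p+\frac Wd\sum_{j=1}^d\big(|z_j-1|^p+|z_j+1|^p\big). \tag{9}$$
This is the $p$-th power of a regression objective with $N+2d$ rows. We call its two sums the *data term* and the *penalty*.

**Lemma 10.**

1. Under $\mathsf P_0$, with probability at least $1-2e^{-d}$, we have $F(z)\ge F_0-\gamma$ for all $z\in\mathbb R^d$.
2. Under $\mathsf P_x$, with probability at least $0.99$, we have $F(x)\le F_0-7\gamma$.

*Proof.* For part 1, consider the centered process on the Euclidean unit ball
$$Z_y=\frac1N\sum_i|\langle u_i+v_i,y\rangle|^p-\mu\|y\|_2^p .$$
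We have $\big||a|^p-|b|^p\big|\le|a-b|^p$, and $|g|^p$ is subgaussian. Hence
$$\|Z_y-Z_{y'}\|_{\psi_2}=O(N^{-1/2})\,\|y-y'\|_2^p .$$
In the metric $\|y-y'\|_2^p$, the ball has diameter at most $2$. Its covering number at radius $r$ is at most $(3r^{-1/p})^d$ for $r<1$, and equals $1$ for $r\ge1$.

Apply Fact E with $u=\sqrt d$, and note that $Z_0=0$. With probability at least $1-2e^{-d}$, we get $\sup_y|Z_y|=O(\sqrt{d/N})\le\gamma$. Assume this event.

For $z\in\mathbb R^d$, let $t=\frac1d\sum_j(1-z_j^2)_+\in[0,1]$. Then $\|z\|_2^2/d\ge1-t$. By homogeneity, the data term is at least
$$(\mu-\gamma)(1-t)^{p/2}\ge(\mu-\gamma)(1-t)\ge\mu-\gamma-\mu t.$$

The function $a\mapsto|a-1|^p+|a+1|^p-2^p$ is nonnegative. On $[-1,1]$ it is concave, vanishes at $\pm1$, and equals $2-2^p$ at $0$. It is therefore at least
$$(2-2^p)(1-|a|)_+\ge\tfrac12(2-2^p)(1-a^2)_+ .$$
So the penalty is at least $2^pW+\mu t$. Adding the two bounds proves part 1.

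For part 2, the penalty at $x$ equals $2^pW$. The data term is an average of $N$ i.i.d. variables with mean $\mu-\rho h(\omega)=\mu-8\gamma$. Their second moment is at most $2\,\mathbb E|g+g'|^{2p}$. Chebyshev's inequality completes the proof. ∎

By Lemma 9,
$$\rho^2\eta N\le128\,C_1\eta d/h(\omega)^2=O(\omega^4e^{-\omega^2/8})\,d.$$
Fix $\omega=\omega(p)$ large enough that this is at most $d/1000$. The constant $c_0$ of Theorem 2 is chosen after $\omega$. We now have $\rho=\Theta(\varepsilon)$ and $N=\Theta(d/\varepsilon^2)$.

### 4.3 From $s$ servers to two parties

**Lemma 11.** Suppose an $s$-server regression protocol has cost $\chi$ and success probability at least $2/3$. Alice and Bob hold integer matrices $B_{\rm A},B_{\rm B}$ of size $n_0\times(d+1)$, where $n_0\le n$, with entries of absolute value at most $M_0$. Put $L=100\,n_0(d+1)M_0\lceil\log_2s\rceil$ and assume $M\ge4L$.

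Then there is a public-coin protocol of length $O(\chi/s+1)$ in which Bob obtains a $(1+\varepsilon)$-approximate solution for $B_{\rm A}+B_{\rm B}$ with probability at least $0.64$.

*Proof.* Set all rows beyond the first $n_0$ to zero. Place the servers at the nodes of a binary tree of depth at most $\log_2s$.

For each edge, draw a public mask matrix with independent entries uniform on $\{-L,\dots,L\}$. Add the mask to the child's input and subtract it from the parent's input. Publicly choose a uniformly random non-root server $J$. Add $B_{\rm A}$ to the input of $J$, and add $B_{\rm B}$ to the input of the root.

This is a valid instance with sum $B_{\rm A}+B_{\rm B}$. Alice simulates server $J$, and Bob simulates everyone else, including the coordinator. They stop if link $J$ carries more than $100\chi/(s-1)$ bits.

Compare this with the experiment in which both matrices are added at the root. There $J$ is independent of the execution. By Markov's inequality, the limit is exceeded with probability at most $0.01$.

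The actual experiment is obtained from that one by shifting each mask on the path from the root to $J$ by $B_{\rm A}$. The total variation distance between the experiments is at most
$$\frac{n_0(d+1)M_0\log_2s}{2L+1}\le0.01.$$
So the simulation succeeds with probability at least $2/3-0.02\ge0.64$. ∎

### 4.4 Completing the proof

Take a regression protocol of cost $\chi$. We may assume $\chi\le sd^2/\varepsilon^2$. We use it to build a test for Proposition 7.

**Rounding.** The parties reject if some entry of $U$ or $V$ exceeds $N$ in absolute value. Under $\mathsf P_x$ this has probability at most $0.01$.

Let $R=1+(dF_0/W)^{1/p}$. Every $z$ whose penalty is at most $F_0$ satisfies $\|z\|_\infty\le R$. Choose $\lambda=(d/\varepsilon)^{O(1)}$ such that $\lambda(W/d)^{1/p}$ is an integer and $N(dR/\lambda)^p\le\gamma/2$.

Alice's first $N$ rows are the vectors $\lambda u_i/(N^{1/p}\sqrt d)$, rounded to integers, with response $0$. Her remaining rows are zero. Bob forms his first $N$ rows from $V$ in the same way. He also holds the $2d$ rows $\lambda(W/d)^{1/p}e_j$, with responses $\pm\lambda(W/d)^{1/p}$. All entries are at most $(d/\varepsilon)^{O(1)}$ in absolute value.

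Let $[A\ b]$ be the sum of the two matrices, and put $\tilde F(z)=\lambda^{-p}\|Az-b\|_p^p$. The functions $\tilde F$ and $F$ have the same penalty. For $\|z\|_\infty\le R$,
$$|\tilde F(z)-F(z)|\le N(\|z\|_1/\lambda)^p\le\gamma/2. \tag{10}$$

**The test.** The hypotheses on $n$ and $M$ allow the parties to run the protocol of Lemma 11. Bob rejects unless he obtains an output $\hat z$ with $\|\hat z\|_\infty\le R$.

He then sends $\hat z$ rounded to precision $(\varepsilon/d)^{O(1)}$. Alice returns the product of $U$ with this vector, to the same precision. With a large enough exponent, Bob can compute $F(\hat z)$ to within $\gamma$. He announces acceptance exactly when his estimate is at most $F_0-3\gamma$.

The length of the test is
$$m=O\big(\chi/s+N\log(d/\varepsilon)\big). \tag{11}$$

**Under $\mathsf P_0$.** Acceptance implies $F(\hat z)\le F_0-2\gamma$. By Lemma 10, this has probability at most $2e^{-d}$.

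**Under $\mathsf P_x$.** With probability at least $0.62$, the entries are bounded, part 2 of Lemma 10 holds, and the simulation succeeds. In that case (10) gives
$$\tilde F(\hat z)\le(1+\varepsilon)^p\tilde F(x)\le(1+\varepsilon)(F_0-6.5\gamma)\le F_0-5.5\gamma.$$
The penalty of $\hat z$ is then at most $F_0$, so $\|\hat z\|_\infty\le R$. By (10) again, $F(\hat z)\le F_0-5\gamma$, and Bob accepts.

**Conclusion.** For small $c_0$ and large $d$, the assumption $\varepsilon\ge e^{-c_0d}$ gives $m\le e^{d/25}$. Proposition 7 yields $m=\Omega(d^2/\varepsilon^2)$, with a constant that does not depend on $c_0$.

The second term in (11) is $O\big(d\varepsilon^{-2}(\log d+c_0d)\big)$. For small $c_0$ and large $d$, it accounts for at most half of this lower bound. Hence $\chi=\Omega(sd^2/\varepsilon^2)$, which proves Theorem 2. ∎
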